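# Every time-reversal invariant coupling of rods and plates is a limit of Dirichlet Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** A body made of rods and plates of thickness $h$ collapses, as $h\to0$, to a skeleton on which the Laplacian has many self-adjoint realizations. We determine which of them are limits of the Dirichlet Laplacian of the body: exactly those that are local and time-reversal invariant. No potentials are used. One finite-parameter family of junction shapes produces all of them, with a uniform norm-resolvent error $O(\sqrt{h|\ln h|})$. This yields all Exner–Šeba couplings of a half-line to a plane and all real vertex couplings of quantum graphs. The key step also shows that every symmetric unitary matrix is exactly the scattering matrix of a Dirichlet waveguide junction.

## 1. Introduction

### 1.1. Previous results

**Plates with rods.** Exner and Šeba [4] constructed the four-parameter family of self-adjoint couplings of a half-line to a plane. Lions [3] raised the question of modelling junctions of different limit dimensions by self-adjoint extensions.

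Bunoiu, Cardone and Nazarov [1, 2] treated a plate with rods, with Neumann walls and contrasting coefficients. They found an extension, depending on $\ln h$, that approximates the eigenvalues with error $O(h^{1/2}|\ln h|^3)$. Its plate–rod coupling fades as $h\to0$, which is unavoidable for Neumann walls (§7).

Carlone and Exner [5, §3.1] proposed to derive the couplings from a "fat" hybrid plane, and called the question "open and by far not easy". I know of no earlier derivation of an $h$-independent plate–rod coupling from thin domains.

**Graphs.** For Dirichlet tubes with a fixed junction shape, the limit is a scale-invariant coupling determined by threshold resonances (Grieser [6], Molchanov and Vainberg [7]). For two edges, bent strips give a two-parameter family [8, 9]. Exner and Post [10] obtained all vertex couplings from Neumann tubes by adding singularly scaled electric and magnetic potentials. They suggested that purely geometric approximations might exist.

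**Scattering.** Particular scattering matrices have been designed by shaping walls, either exactly or asymptotically. Examples are invisible perturbations, energy distributors and mode converters [11, 12, 13].

### 1.2. Setting

A *skeleton* $X\subset\mathbb R^n$, $n\ge2$, consists of finitely many pieces $X_j$ and finitely many vertices.

- A piece is a *rod* (an open segment or ray) or, if $n=3$, a *plate* (a planar domain, possibly a whole plane).
- A vertex is an endpoint of each rod, and an interior point of each plate, whose closure contains it.
- Outside any neighbourhood of the vertices, distinct pieces are at positive distance from each other. In particular, a vertex lies on at most one plate.

Each piece has a bounded, smooth, connected cross-section $\omega_j$ in its orthogonal complement, with first Dirichlet eigenvalue $\pi^2$. For a plate, $\omega_j=(0,1)$. Equality of these eigenvalues is what allows all pieces to survive in the limit. Let $\varphi_j^h$ be the positive normalized ground state of $h\omega_j$.

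A *fattening* of $X$ is a family of open sets $\Omega_h$ that coincide with $\bigcup_j(X_j+h\omega_j)$ outside balls of radius $r_h\to0$ around the vertices. Put
$$H_h=-\Delta^{\rm Dir}_{\Omega_h}-\pi^2h^{-2},\qquad J_hf=\sum_j f_j\otimes\varphi_j^h\in L^2(\mathbb R^n)$$
for $f\in L^2(X)=\bigoplus L^2(X_j)$. Resolvents of $H_h$ are extended by zero to $L^2(\mathbb R^n)$.

Let $H_{\min}$ be the Dirichlet Laplacian of the pieces, restricted to functions that vanish near the vertices. We use the standard description of its adjoint ([4], [16], [2, §2]). Near a vertex $v$, at distance $r$ from it, each $u\in\operatorname{dom}H_{\min}^*$ has the form
$$u_j=\alpha_j+\beta_jg_j(r)+w_j,\qquad g_j(r)=r\ \text{ on a rod},\quad g_j(r)=\tfrac1{2\pi}\ln r\ \text{ on a plate}.\tag{1}$$
Here $w_j(v)=0$, also $w_j'(v)=0$ on a rod, and
$$|\alpha_j|+|\beta_j|+\|w_j\|_{H^2}\le C(\|u\|+\|\Delta u\|).$$
Green's formula reads
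$$(-\Delta u,u')-(u,-\Delta u')=\sum_v(\beta\cdot\bar\alpha'-\alpha\cdot\bar\beta').\tag{2}$$
The self-adjoint extensions of $H_{\min}$ correspond to the Lagrangian subspaces of this boundary form.

A *coupling* $L$ is a choice of a Lagrangian subspace $L_v\subset\mathbb C^{N_v}\times\mathbb C^{N_v}$ at each vertex, where $N_v$ is the number of pieces at $v$. The conditions $(\alpha,\beta)\in L_v$ define a self-adjoint operator $H_L$. The coupling is *real*, or time-reversal invariant, if each $L_v$ is the complexification of a Lagrangian plane in $\mathbb R^{2N_v}$.

### 1.3. Results

Put $\ell_h=|\ln h|^{1/2}$ if $X$ has a plate, and $\ell_h=1$ otherwise.

**Theorem 1 (classification of thin limits).**

(a) There are $C,h_0>0$, depending only on $X$ and the $\omega_j$, such that every real coupling $L$ has a fattening with $r_h=Ch$ and
$$\big\|(H_h-i)^{-1}-J_h(H_L-i)^{-1}J_h^*\big\|\le Ch^{1/2}\ell_h\qquad(h<h_0).\tag{3}$$
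Near a vertex, $\Omega_h=v+h\Phi_\tau(\Pi_v)$. Here $\Pi_v$ is a fixed smooth connected domain, and $\Phi_\tau$ is a fixed finite-parameter family of compactly supported diffeomorphisms. Only $\tau$ depends on $L$ and $h$.

(b) Conversely, let $H$ be self-adjoint in $L^2(X)$. If $\|(H_h-i)^{-1}-J_h(H-i)^{-1}J_h^*\|\to0$ for some fattening, then $H=H_L$ for a real coupling $L$.

In the geometry of [1, 2, 4] we obtain every coupling, and no eigenvalue escapes to $-\infty$.

**Theorem 2 (a plate with rods).** Let $X$ be a plate with perpendicular rods, each attached at one end, with one rod at each vertex. Let $L$ be any coupling, real or not. After multiplying the $\varphi_j^h$ of the rods by constant phases, there is a fattening for which (3) holds and $H_h\ge-C$, with constants now depending on $L$. If $X$ is bounded, then for every $k$
$$\lambda_k\big(-\Delta^{\rm Dir}_{\Omega_h}\big)=\pi^2h^{-2}+\lambda_k(H_L)+O\big(\sqrt{h|\ln h|}\big).$$
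Each junction consists of a small deformation of the plate, a bulge in the rod, and a narrow neck between plate and rod.

**Theorem 3 (all scattering matrices occur).** Take finitely many half-cylinders in $\mathbb R^n$, $n\ge2$, with disjoint closures and bounded smooth connected cross-sections. Let $\lambda$ exceed the first Dirichlet eigenvalue of each cross-section and be an eigenvalue of none. Let $N$ be the total number of propagating modes. Then every symmetric unitary $N\times N$ matrix is the Dirichlet scattering matrix at energy $\lambda$ of a smooth connected domain that agrees with the cylinders outside a ball.

**Method.** We fill the junction with resonant cells joined by small windows. After a symplectic rescaling, its response is close to that of a finite network. The network attains every point of the Lagrangian Grassmannian in a topologically stable way. Since the Grassmannian is compact, one fixed window size suffices to attain every point exactly. Since the rescaling is a bijection, it can then be undone.

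The removal of crossings in §3 adapts an idea of Milton and Seppecher [14]. Passing from approximate to exact data by topological stability follows Colin de Verdière [15].

## 2. Junctions and their Cauchy planes

Functions in §§2–4 are real unless stated otherwise.

Fix $\lambda>0$ and finitely many *ends* with disjoint closures. An end is a half-cylinder $\{\rho e+y:\rho>R_*,\ y\in\omega\}$, with $|e|=1$ and $\omega\subset e^\perp$. When $n=3$ and $\lambda=\pi^2$, we also allow the part $\{\rho>R_*\}$ of the layer $\mathbb R^2\times(0,1)$, where $\rho$ is the distance to the $x_3$-axis.

A *junction* is an open set $\Pi$ that coincides with the union of the ends outside a large ball $B(0,R-2)$. Its *core* $\Pi_R$ is obtained by removing the parts $\{\rho\ge R\}$ of the ends. Let $\Gamma=\{\rho=R\}$.

Separation of variables in $\Delta U+\lambda U=0$ gives an orthonormal basis of modes $e_m$ of $L^2(\Gamma)$, each with an ordinary differential equation in $\rho$. A mode is *closed* if this equation has a decaying solution $f_m$, which we normalize by $f_m(R)=1$. Otherwise it is *open*.

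- In a cylinder, the open modes are the eigenfunctions of $\omega$ with eigenvalue at most $\lambda$. The $f_m$ are exponentials.
- In the layer, the only open mode is a multiple of $\sin\pi x_3$. The $f_m$ are the powers $(R/\rho)^k$ with $k\ge1$, and multiples of the Bessel functions $K_k(\pi\sqrt{l^2-1}\,\rho)$ with $l\ge2$.

All $f_m$ are positive. We assume that each end has an open mode, and write $N$ for the total number of open modes.

Let $V\subset H^1(\Pi_R)$ be the closed subspace of restrictions of functions in $H_0^1(\Pi)$. For $U\in V$, put
$$U_m=(U,e_m)_\Gamma,\qquad p(U)=(U_m)_{m\ \rm open}\in\mathbb R^N,\qquad U^\sharp=\sum_{m\ \rm closed}U_mf_me_m\quad(\rho>R).$$
Define
$$t(U,W)=-\sum_{m\ \rm closed}f_m'(R)U_mW_m,\qquad q(U,W)=\int_{\Pi_R}(\nabla U\cdot\nabla W-\lambda UW)+t(U,W).$$
The number $-f_m'(R)>0$ is the infimum of $\int(|\nabla U|^2-\lambda U^2)$ over extensions of $e_m$ within that mode. Comparison with an $H_0^1$ extension therefore shows that $t$ is bounded on $V$. So $q$ is a coercive form plus a compact one.

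A *wave* is a solution of $\Delta U+\lambda U=0$ in $\Pi$, with the Dirichlet condition, whose closed modes decay. Its *Cauchy data* are $p=p(U)$ and $d=((\partial_\rho U,e_m)_\Gamma)_{m\ \rm open}$. By Green's formula, $U\in V$ extends to a wave with data $(p(U),d)$ if and only if
$$q(U,W)=d\cdot p(W)\qquad\text{for all }W\in V.\tag{4}$$
Let $\mathcal L(\Pi)\subset\mathbb R^{2N}$ be the space of Cauchy data of waves. The symplectic form on $\mathbb R^{2N}$ is $d\cdot p'-p\cdot d'$. We shall need the estimate
$$\|U\|_V\le C_*\big(\|q(U,\cdot)\|_{V'}+|p(U)|\big),\qquad U\in V.\tag{5}$$

**Theorem 4 (universal junction).** For any such ends there are $R$, $C_*$, a smooth connected junction $\Pi$, and a finite-parameter family of diffeomorphisms $\Phi_\tau$ supported in $B(0,R-2)$, with the following property. Every Lagrangian plane in $\mathbb R^{2N}$ equals $\mathcal L(\Phi_\tau\Pi)$ for some $\tau$ such that $\Phi_\tau\Pi$ satisfies (5).

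We use Hadamard's formula in the following form. Let $\psi$ solve $\Delta\psi+\lambda\psi=0$ in a domain $D$ and vanish on a smooth piece of $\partial D$. Let $\Phi_\tau$ be the flow of a vector field $\xi$ supported near that piece, and put $\psi_\tau=\psi\circ\Phi_\tau^{-1}$. Then
$$\frac{d}{d\tau}\Big|_{\tau=0}\int_{\Phi_\tau D}\big(|\nabla\psi_\tau|^2-\lambda\psi_\tau^2\big)=-\int_{\partial D}(\xi\cdot\nu)(\partial_\nu\psi)^2.\tag{6}$$

## 3. A universal planar network

Let $\mathrm{Sym}_N$ denote the real symmetric $N\times N$ matrices.

**Lemma 5.** For every $N$ there is a connected simple graph, drawn without crossings in a disc, with $N$ leaves (*terminals*) on the boundary circle, that has the following property.

Prescribe nonzero real weights on the edges and nonzero real diagonal entries at the terminals. Let $A(s)$ be the symmetric matrix with these entries, with zeros at non-adjacent pairs of nodes, and with diagonal entries $s=(s_a)$ at the non-terminal nodes. Then there is a continuous map $G\mapsto s(G)$ on $\mathrm{Sym}_N$ such that $A(s(G))$ is invertible and the terminal block of its inverse is $G$.

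*Proof.* Regard $S\in\mathrm{Sym}_N$ as a matrix on the complete graph with $N$ marked nodes on a circle. Draw this graph with only transversal double crossings.

We enlarge the graph and the matrix in three steps. In each step the entries depend continuously on $S$, and eliminating the new nodes by a Schur complement restores the previous matrix. Any change that elimination makes to an old diagonal entry is subtracted in advance.

(i) *Subdividing an edge of weight $w$.* Insert a node with diagonal entry $-1$, and give its two edges the weights $1$ and $w$. By repeating this, arrange that each crossing involves two edges $x_1x_3$, $x_2x_4$ in a small disc that contains nothing else.

(ii) *Removing a crossing of edges with weights $w,w'$.* Put a node with diagonal entry $-1$ at the crossing. Give its edges to $x_1,\dots,x_4$ the weights $b=(1,1,w,w')$. Elimination adds $bb^T$, whose entries $13$ and $24$ are $w$ and $w'$. Cancel the other off-diagonal entries by four edges $x_kx_{k+1}$ of weights $-b_kb_{k+1}$, with indices modulo 4. The drawing is now planar.

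(iii) *Fixing the weights.* Replace each edge, of weight $w$, by two parallel paths of length two. Let $\gamma_1,\gamma_2\ne0$ be the products of the prescribed weights along these paths. Put
$$\sigma_1=w+\sqrt{1+w^2},\qquad \sigma_2=-\sqrt{1+w^2},$$
and give the middle nodes the diagonal entries $-\gamma_k/\sigma_k$. Elimination produces the weight $\sigma_1+\sigma_2=w$.

Now only diagonal entries depend on $S$, and the Schur complement onto the marked nodes is $S$.

Finally, attach to each marked node a path of length two that ends in a terminal. Let the diagonal matrices $D_0,D_1,D_2$ contain the prescribed terminal entries, outer edge weights and inner edge weights of these paths. Give their middle nodes the diagonal entries $D_1^2D_0^{-1}$. With a source $f$ at the terminals, the system reduces to
$$D_0c+D_1c'=f,\qquad D_1c+D_1^2D_0^{-1}c'+D_2c''=0,\qquad D_2c'+Sc''=0.$$
Put $D=D_1D_0^{-1}D_2^{-1}$. The unique solution is
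$$c''=-Df,\qquad c'=D_2^{-1}SDf,\qquad c=(D_0^{-1}-DSD)f.$$
It remains to take $S=D^{-1}(D_0^{-1}-G)D^{-1}$. ∎

## 4. Proofs of Theorems 4 and 3

### Step 1. Decoupled resonant cells

Cut the ends at $\rho=R_0$, with $R_0$ large, and close them by Dirichlet caps. Since $f_m>0$, the waves of the capped ends contain no closed modes. They form an $N$-dimensional space, with one solution vanishing at $R_0$ for each open mode.

The normal derivatives of these solutions on the caps are linearly independent. So we can choose interior points $x_1,\dots,x_N$ of the caps, and a basis $\psi_1,\dots,\psi_N$ of these waves, with
$$\partial_\nu\psi_i(x_l)=\delta_{il}.$$

From each $x_i$ draw a segment in the direction of decreasing $\rho$ until it reaches the sphere $|x|=R_0/2$. These segments are disjoint. Continue them inside the sphere to an embedding of the graph of Lemma 5, with smooth edges and with terminals $x_i$. If $n=2$, number the terminals in their cyclic order.

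Mark a point $x_e$ on each edge $e$. On a terminal edge it is the terminal itself, and otherwise it is an interior point. The marked points cut the graph into stars, one for each non-terminal node $a$.

Fix $r_*$ so that a ball of radius $r_*/2$ has first Dirichlet eigenvalue less than $\lambda$. The graph depends only on $N$, so we may take $R_0$ large enough to accommodate one ball of radius $r_*$ per node. By the disc theorem, a diffeomorphism supported in $B(0,R_0/2)$ carries small balls around the nodes to disjoint balls $B_a$ of radius $r_*$. We may thus assume that $B_a$ is centred at $a$ and that its closure meets only the star of $a$.

Thicken each star to a connected open *cell* $C_a$, with these properties:

- The cells are disjoint from each other and from the capped ends.
- Near each $x_e$, the two adjacent cells, or the cell and the capped end, fill the two sides of a smooth wall.
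- $B_a$ meets no other cell, and $\partial C_a$ is smooth in $B_a$.
- $C_a$ is so thin that $\lambda_1(C_a)>\lambda$.

Now inflate $C_a$ by the flow of an outward radial vector field compactly supported in $B_a$, chosen so that the cell eventually contains a ball of radius $r_*/2$. By continuity we can stop when $\lambda_1(C_a)=\lambda$. Let $\psi_a>0$ be the ground state. By Hopf's lemma, $\partial_\nu\psi_a\neq0$ at smooth boundary points.

Choose a vector field supported in $B_a$ for which the derivative (6), with $\psi=\psi_a$, equals $1$. Let $\Phi_\tau$ be the composition of the flows of these fields for times $\tau=(\tau_a)$.

Choose $R$ so that all cells and caps lie in $B(0,R-3)$, and so that none of the $N$ separated solutions vanishing at $R_0$ also vanishes at $R$. The waves of the capped ends then satisfy $d=M_0p$ with a diagonal matrix $M_0$. There is also an invertible matrix $\Theta$ such that $\Theta p(\psi_i)$ is the $i$-th unit vector.

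Let $\Pi_0$ be the union of the cells and the capped ends, let $V_0$ be its space $V$, and put
$$q^0(U,W)=q(U,W)-p(U)\cdot M_0p(W).$$
The kernel of $q^0$ on $V_0$ consists of the functions $\psi_c=\sum_ac_a\psi_a$, where $a$ runs over all nodes, terminals included. By the Fredholm alternative, $q^0$ is invertible on a closed complement $Z$ of this kernel in $V_0$.

### Step 2. Opening the windows

Let $\Pi_\varepsilon=\Pi_0\cup\bigcup_eB(x_e,\varepsilon)$. This is a connected junction. Its space $V_\varepsilon$ decreases as $\varepsilon\downarrow0$. Moreover $\bigcap_{\varepsilon>0} V_\varepsilon=V_0$, because a function in the intersection has zero trace on the walls.

Give these spaces the inner product $\langle U,W\rangle=\int_{\Pi_R}\nabla U\cdot\nabla W+t(U,W)$, and put $\mathcal N_\varepsilon=V_\varepsilon\ominus V_0$. The projections onto $\mathcal N_\varepsilon$ tend strongly to zero, and $q^0-\langle\cdot,\cdot\rangle$ is a fixed compact form. Hence, uniformly in $w\in\mathcal N_\varepsilon$ and $W\in V_\varepsilon$,
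$$q^0(w,W)=\langle w,W\rangle+o(1)\|w\|\|W\|,\qquad \|w\|_{L^2}=o(1)\|w\|.\tag{7}$$

Let $\Sigma_e$ be the part of the wall in $B(x_e,\varepsilon)$, and put $\delta=\varepsilon^{n/2}$. A function $W\in V_\varepsilon$ vanishes on the wall around $\Sigma_e$. The trace and Friedrichs inequalities give, after scaling,
$$\int_{\Sigma_e}|W|\le C\delta\,\|\nabla W\|_{L^2(B(x_e,2\varepsilon))}.\tag{8}$$
Define $w_e\in V_\varepsilon$ by
$$\langle w_e,W\rangle=\delta^{-1}\int_{\Sigma_e}W\qquad (W\in V_\varepsilon).$$
Then $w_e\in\mathcal N_\varepsilon$, and $\|w_e\|\le C$ by (8). Testing with a scaled bump function in $B(x_e,\varepsilon)$ shows that $\|w_e\|$ is also bounded away from zero. From now on, let $\varepsilon\to0$ along a sequence for which $\|w_e\|^2\to\kappa_e>0$ for every $e$.

We claim that $\langle w_e,w_{e'}\rangle\to0$ for $e\ne e'$. Let $\theta$ be a fixed cutoff supported near $x_{e'}$ and equal to $1$ in a neighbourhood of $x_{e'}$. Then $\langle w_e,\theta^2w_e\rangle=0$, so by (7)
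$$\|\nabla(\theta w_e)\|_{L^2}=\|w_e\nabla\theta\|_{L^2}\to0.$$
The claim follows from (8) at $x_{e'}$.

Let $g_e$ be the vector of outward normal derivatives $(\partial_\nu\psi_a(x_e))_a$. By Step 1, it is nonzero exactly at the two endpoints of $e$. Green's formula expresses $q^0(\psi_c,W)$ as the sum over windows of the integral of $W$ against the normal derivatives of $\psi_c$ from the two sides. These derivatives vary by $O(\varepsilon|c|)$ across a window. Thus (8) gives
$$q^0(\psi_c,W)=\delta\sum_e(g_e\cdot c)\langle w_e,W\rangle+O(\varepsilon\delta)|c|\,\|W\|.\tag{9}$$

### Step 3. The effective matrix

Make the symplectic change of variables
$$\hat p=\delta\,\Theta p,\qquad \hat d=\delta^{-1}\Theta^{-T}(d-M_0p).\tag{10}$$
Take $\tau=\delta^2s$. Let $q_\tau^0$ be the form $q^0$ of $\Phi_\tau\Pi_\varepsilon$, pulled back to $V_\varepsilon$. For $\mu\in\mathbb R$, put
$$Q(U,W)=q^0_\tau(U,W)-\mu\,\hat p(U)\cdot\hat p(W).$$
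Equation (4) becomes $Q(U,W)=(\hat d-\mu\hat p)\cdot\hat p(W)$.

Suppose that $Q$ is invertible. For $b\in\mathbb R^N$, solve $Q(U,W)=b\cdot\hat p(W)$ and set $G_\mu(s)b=\hat p(U)$. The matrix $G_\mu(s)$ is symmetric. In the variables (10), the Cauchy plane is $L_\mu(G_\mu(s))$, where
$$L_\mu(G)=\{(Gb,\ b+\mu Gb):b\in\mathbb R^N\}.$$

Write $U=\delta^{-1}\psi_c+z+w$, with $z\in Z$ and $w\in\mathcal N_\varepsilon$. Measure $U$ by $|c|+\|z\|+\|w\|$, and let $s$ range over a bounded set. If $c_T$ is the terminal part of $c$, then $\hat p(U)=c_T+O(\delta)$.

The pulled-back coefficients are smooth in $\tau$, and $B_a$ meets only the cell $C_a$. So (6) gives
$$(q_\tau^0-q^0)(U,U)=\sum_{a\ \text{non-terminal}}s_ac_a^2+O(\delta).$$
Combine this with (7) and (9), and complete the square by setting $w'=w+\sum_e(g_e\cdot c)w_e$. We obtain
$$Q(U,U)=c\cdot A_\mu(s)c+q^0(z,z)+\|w'\|^2+o(1),\tag{11}$$
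where $o(1)$ is a quadratic form whose norm tends to zero, and
$$c\cdot A_\mu(s)c=\sum_{a\ \text{non-terminal}}s_ac_a^2-\sum_e\kappa_e(g_e\cdot c)^2-\mu|c_T|^2.$$

Consider a compact set of $s$ on which $A_\mu(s)$ is invertible. The three blocks in (11) are then uniformly invertible. Hence $Q$ is invertible for small $\varepsilon$, and uniformly on this set
$$G_\mu(s)\to\text{the terminal block of }A_\mu(s)^{-1}.\tag{12}$$

### Step 4. Exact realization

The off-diagonal entries of $A_\mu(s)$ are fixed, and they are nonzero exactly on the edges. Choose $N+1$ distinct values of $\mu$ for which its terminal diagonal entries are nonzero. For each of them, Lemma 5 provides a continuous map $G\mapsto s_\mu(G)$.

Every Lagrangian plane is transversal to $\{\hat d=\mu\hat p\}$ for one of these values. Otherwise it would contain $N+1$ nonzero vectors $(p_\mu,\mu p_\mu)$, and isotropy would make the $p_\mu\in\mathbb R^N$ pairwise orthogonal.

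So the $N+1$ charts $L_\mu$ cover the Lagrangian Grassmannian. By compactness there is $r_1$ such that every Lagrangian plane is some $L_\mu(G)$ with $|G|\le r_1$.

By (12), we can fix $\varepsilon$ so that, for each of the chosen $\mu$, the form $Q$ is invertible at $s=s_\mu(G)$ and
$$|G_\mu(s_\mu(G))-G|<1\qquad\text{whenever }|G|\le r_1+1.\tag{13}$$

Next we smooth the junction. Choose a smooth function $F$ that is positive exactly on $\Pi_\varepsilon$ and is a defining function for the ends outside $B(0,R-3)$. Choose a smooth $\theta\ge0$ that is positive exactly on $B(0,R-2)$. Let $\sigma\downarrow0$ through regular values of $F/\theta$. The components of $\{F>\sigma\theta\}$ containing the ends give smooth connected junctions $\Pi^{(k)}$ that exhaust $\Pi_\varepsilon$. Their spaces $V^{(k)}$ increase and have dense union in $V_\varepsilon$.

For large $k$, the restrictions of $Q$ to $V^{(k)}$ are uniformly invertible over our compact sets of parameters. If not, there would be convergent parameters and unit vectors $U_k\in V^{(k)}$ with $Q(U_k,\cdot)|_{V^{(k)}}\to0$. A weak limit of the $U_k$ lies in the kernel of $Q$ on $V_\varepsilon$, so it is zero. The compact part of $Q(U_k,U_k)$ then tends to zero, which contradicts coercivity of the other part.

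The same passage to weak limits shows that the matrices $G_\mu(s)$ of $\Pi^{(k)}$ converge uniformly to those of $\Pi_\varepsilon$. So (13) holds for $\Pi=\Pi^{(k)}$ with $k$ large.

Let $|G_0|\le r_1$. By (13), the continuous map
$$G\mapsto G_0+G-G_\mu(s_\mu(G))$$
sends the ball $|G|\le r_1+1$ into itself. Brouwer's theorem gives a $G$ with $G_\mu(s_\mu(G))=G_0$.

Thus every Lagrangian plane is attained in the variables (10). Since (10) is a symplectic bijection, every Lagrangian plane is attained in the original variables.

Finally, $Q$ is uniformly invertible for the parameters used, and it differs from the pulled-back $q$ by one of finitely many quadratic forms in $p$. This gives (5) and proves Theorem 4. ∎

### Proof of Theorem 3

Let $k_m>0$ be the longitudinal wave numbers. The open modes of a complex wave have coefficients
$$k_m^{-1/2}\big(a_me^{-ik_m\rho}+b_me^{ik_m\rho}\big),$$
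and the scattering matrix maps $a$ to $b$.

Write the given symmetric unitary matrix as $S=Y^TY$ with $Y$ unitary. For $x\in\mathbb R^N$, put $a=Y^{-1}x$ and $b=Y^Tx=\bar a$. The corresponding Cauchy data are real and form an $N$-dimensional space. This space is Lagrangian, because
$$p\cdot d'-d\cdot p'=4\operatorname{Im}(\bar a\cdot a')=4\operatorname{Im}(x\cdot x')=0.$$
Realize it by Theorem 4. The complex waves then correspond to $x\in\mathbb C^N$, and they satisfy $b=Sa$. ∎

## 5. The thin limit: proof of Theorem 1

Now $\lambda=\pi^2$. The pieces at a vertex $v$ define ends with one open mode each. Given junctions $\Pi_v$, define $\Omega_h$ by inserting $v+h\Pi_v$ near each $v$.

We use the inner scaling $U(\xi)=h^{n/2-1}u(v+h\xi)$. On corresponding sets,
$$\|U\|_{L^2}=h^{-1}\|u\|_{L^2},\qquad\|(\Delta+\pi^2)U\|_{L^2}=h\|H_hu\|_{L^2}.$$
Put $c_R=(2\pi R)^{-1/2}$ and $\Lambda=-\frac1{2\pi}\ln(hR)$. Under this scaling, $(\alpha_j+\beta_jg_j)\varphi_j^h$ has the Cauchy data
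$$\begin{aligned}p_j&=h^{-1/2}(\alpha_j+hR\beta_j),&d_j&=h^{1/2}\beta_j&&\text{on a rod},\\ p_j&=c_R^{-1}(\alpha_j-\Lambda\beta_j),&d_j&=c_R\beta_j&&\text{on a plate}.\end{aligned}\tag{14}$$
The map $T_h:(\alpha,\beta)\mapsto(p,d)$ is real and symplectic, and $\|T_h\|\le Ch^{-1/2}$.

By Theorem 4 we can arrange $\mathcal L(\Pi_v)=T_hL_v$, with $R$ and $C_*$ independent of $h$ and $L$. So Theorem 1(a) is the case $z=i$ of the next proposition.

**Proposition 6.** Let $L$ be real. Suppose that each $\Pi_v$ satisfies (5) and $\mathcal L(\Pi_v)=T_hL_v$. Let $z$ be at distance at least $1$ from the spectra of $H_h$ and $H_L$, and put $\mathcal R_h=(H_h-z)^{-1}$ and $\mathcal R=(H_L-z)^{-1}$. Then for small $h$,
$$\|\mathcal R_h-J_h\mathcal RJ_h^*\|\le Ch^{1/2}\ell_h,$$
where $C$ depends only on $X$, the $\omega_j$, $R$, $C_*$ and $|z|$.

*Proof.* Let $1_h$ be the indicator of the part of $X$ at distance more than $Rh$ from the vertices. By (1), both $(1-1_h)\mathcal R$ and $(1-1_h)\mathcal R^*$ have norm $O(h^{1/2})$. So we may replace $J_h$ by the partial isometry $J=J_h1_h$. Put $P=JJ^*$.

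We use two smooth cutoffs. The first, $\chi(r)$, equals $1$ for $r\le r_0$ and $0$ for $r\ge2r_0$, where $r_0$ is small and fixed. The second, $\zeta(r/h)$, equals $0$ for $r/h\le R-1$ and $1$ for $r/h\ge R-\frac12$.

In the layer, uniformly in $m$, we have $f_m\le C/\rho$ for $\rho\ge R$ and $|f_m'|\le C/\rho^2$ for $\rho\ge2R$. In a cylinder the decay is uniformly exponential. With $\chi_h=\chi(h\rho)$, it follows that
$$\|\chi_hW^\sharp\|_{L^2}\le C\ell_h\|W\|_V,\qquad\|[\Delta,\chi_h]W^\sharp\|_{L^2}\le Ch^2\|W\|_V.\tag{15}$$

*Step 1: an a priori bound.* Let $u\in\operatorname{dom}H_h$ with $\|u\|+\|H_hu\|\le1$. We show that $\|(1-P)u\|\le Ch^{1/2}$.

Let $\bar u(r)$ be the coefficient of $\varphi_j^h$ in $u$, averaged over the angle in the case of a plate. Both $\bar u$ and $\Delta\bar u$ are bounded in $L^2$ on $\{Rh<r<2r_0\}$. Integrate the radial equation inward from $r=r_0$. On a rod this gives $|\bar u|+|\bar u'|\le C$. On a plate it gives $|r\bar u'|\le C$ and $|\bar u|\le C|\ln h|$. So the open-mode data of the rescaled function $U$ satisfy $|p|+|d|\le Ch^{-1/2}$.

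Put $F=-(\Delta+\pi^2)U$, and let $W\in V$. Apply Green's formula to $U$ and $W$ in the core, and to $U$ and $\chi_hW^\sharp$ in the ends. This gives
$$q(U,W)=d\cdot p(W)+(F,W)_{\Pi_R}+(F,\chi_hW^\sharp)+(U,[\Delta,\chi_h]W^\sharp).$$
Since $\|F\|\le h$ and $\|U\|_{L^2}\le h^{-1}$, (15) yields $\|q(U,\cdot)\|\le Ch^{-1/2}$. By (5), $\|U\|_V\le Ch^{-1/2}$. Hence the $L^2$ norm of $u$ on the cores is $O(h^{1/2})$.

On each piece, let $u^\perp$ be the component of $u$ orthogonal to $\varphi_j^h$. Test $H_hu$ against $\zeta^2u^\perp$, with $\zeta$ applied at every vertex of the piece. The transverse spectral gap gives
$$ch^{-2}\|\zeta u^\perp\|^2\le\|H_hu\|\,\|u\|+\|u^\perp\nabla\zeta\|^2\le Ch^{-1},$$
because $\nabla\zeta$ is supported in the cores. This proves the bound on $(1-P)u$.

Apply the bound to the range of $\mathcal R_h^*$ and take adjoints:
$$\|\mathcal R_h(1-P)\|\le Ch^{1/2}.\tag{16}$$

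*Step 2: an approximate solution.* Let $\|f\|=1$ and $u=\mathcal Rf$, with expansion (1). At each vertex let $U$ be the complex wave with data $T_h(\alpha,\beta)$. By (4) and (5), $\|U\|_V\le Ch^{-1/2}$.

Let $u^{\rm in}$ and $u^\sharp$ be $U$ and $U^\sharp$ in the original scale. Define
$$\tilde u=\begin{cases}u^{\rm in}+\sum_j\zeta w_j\varphi_j^h&\text{in the cores},\\ Ju+\sum_v\chi u^\sharp&\text{elsewhere}.\end{cases}$$
Near $r=Rh$, both expressions equal $u^{\rm in}+w_j\varphi_j^h$. Hence $\tilde u\in\operatorname{dom}H_h$. By (15) and the bound on $U$,
$$\|\tilde u-Ju\|\le Ch^{1/2}\ell_h.$$
Moreover, $H_h\tilde u-JH_Lu=E_1+E_2$, where
$$E_1=-\sum\Delta(\zeta w_j)\,\varphi_j^h\ \text{ in the cores},\qquad E_2=-\sum[\Delta,\chi]u^\sharp\ \text{ outside them}.$$
By (15), $\|E_2\|\le Ch^{-1}h^2h^{-1/2}=Ch^{1/2}$.

To estimate $E_1$ we use
$$h^{-2}\|w_j\|_{L^2(r<Rh)}+h^{-1}\|\nabla w_j\|_{L^2(r<Rh)}\le C\ell_h\|w_j\|_{H^2}.$$
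On a rod this follows from $w_j(v)=w_j'(v)=0$. On a plate, the gradient bound follows from Hölder's inequality and the Sobolev inequality $\|\cdot\|_{L^\sigma}\le C\sqrt\sigma\|\cdot\|_{H^1}$, with $\sigma=|\ln h|$. Since $w_j(v)=0$, scaling then gives $\|w_j\|\le C(h\|\nabla w_j\|+h^2\|\nabla^2w_j\|)$ on the disc $r<Rh$.

Therefore $\|E_1\|\le C\ell_h$. Since $PE_1=0$, (16) gives $\|\mathcal R_hE_1\|\le Ch^{1/2}\ell_h$.

Now apply $\mathcal R_h$ to the identity
$$(H_h-z)\tilde u=Jf+E_1+E_2-z(\tilde u-Ju).$$
We obtain $\|\mathcal R_hJ-J\mathcal R\|\le Ch^{1/2}\ell_h$. The proposition follows from (16) and
$$\mathcal R_h-J\mathcal RJ^*=\mathcal R_h(1-P)+(\mathcal R_hJ-J\mathcal R)J^*.\qquad∎$$

### Proof of Theorem 1(b)

The operators $J_h$ are uniformly bounded, and $J_h^*J_h\to I$ strongly. So for each $f$,
$$(H_h-i)^{-1}J_hf=J_h(H-i)^{-1}f+o(1).\tag{17}$$
If $u\in\operatorname{dom}H_{\min}$, then $H_hJ_hu=J_hH_{\min}u$ for small $h$. By (17), $H$ extends $H_{\min}$.

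The complex conjugate of $(H_h-i)^{-1}$ equals its adjoint, and $J_h$ is real. The same property passes to $(H-i)^{-1}$, so $H$ commutes with conjugation.

It remains to show that $H$ does not link different vertices. Let $u=(H-i)^{-1}f$ and $u_h=(H_h-i)^{-1}J_hf$. Let $\chi$ be the cutoff at one vertex, extended by $1$ over its junction.

The difference $e_h=u_h-J_hu$ tends to zero in $L^2$, and it solves $(H_h-i)e_h=0$ away from the vertices. Let $\theta$ be a cutoff in the longitudinal variables, supported away from the vertices and equal to $1$ on $\operatorname{supp}\nabla\chi$. Test the equation against $\theta^2e_h$ and take real parts. Since the transverse part of $H_h$ is nonnegative,
$$\|\nabla_{\rm long}(\theta e_h)\|\le\|e_h\nabla\theta\|\to0.$$
Consequently
$$(H_h-i)(\chi u_h)=J_h(-\Delta-i)(\chi u)+o(1)\quad\text{in }L^2(\Omega_h).$$
By (17), $\chi u\in\operatorname{dom}H$. So the Lagrangian subspace defining $H$ is a direct sum over the vertices, and each summand is invariant under conjugation. ∎

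## 6. A plate with rods: proof of Theorem 2

We work at one vertex, with $\lambda=\pi^2$. Index $0$ refers to the plate and index $1$ to the rod, which we take to point upwards.

### Step 1. A positivity principle

The open modes can be cut off at infinity at arbitrarily small energy cost, linearly in a cylinder and logarithmically in the layer. Hence $q(U,U)$ is the infimum of $\int_\Pi(|\nabla\tilde U|^2-\pi^2\tilde U^2)$ over all extensions $\tilde U\in H_0^1(\Pi)$. It follows that
$$q(|U|,|U|)\le q(U,U).\tag{18}$$

Suppose that the core is connected and $q\ge0$. If $U\neq0$ lies in the kernel of $q$, then so does $|U|$. By the strong maximum principle, $U$ has no zeros in the core. So the kernel has dimension at most one.

Also $p(U)\ne0$. Otherwise $U$, having one sign, would have zero trace on $\Gamma$. It would then extend by zero to a wave, contrary to analyticity.

### Step 2. The junction

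Start from the disjoint union of the layer and the half-cylinder $\omega\times(2,\infty)$. On the layer, $q\ge0$, with kernel spanned by $\sin\pi x_3$. On the half-cylinder, $q$ is positive definite.

Inflate a portion of the half-cylinder away from its base, as in §4, with $R$ large enough to contain it. Once this portion contains a large ball, $q$ takes negative values. So we can stop at a stage where $q\ge0$ has a nontrivial kernel. By Step 1 and the Fredholm alternative, $q$ is now coercive on $\ker p$ for both parts.

Fix $y_0\in\omega$, and add the neck $\{|y-y_0|<\varepsilon,\ 1\le x_3\le2\}$, where $\varepsilon\ge0$. For each of the two parts, choose a vector field that moves a small piece of its wall in $B(0,R-2)$, away from the neck. Normalize it so that the derivative (6) equals $1$ for the kernel function with $p_j=1$. Flowing for times $\tau=(\tau_0,\tau_1)$ gives a junction $\Pi(\tau,\varepsilon)$. Pull its form back to the space $V_\varepsilon$ of $\Pi(0,\varepsilon)$.

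The spaces $V_\varepsilon$ increase with $\varepsilon$. For $\varepsilon>0$, the union $\bigcup_{\varepsilon'<\varepsilon}V_{\varepsilon'}$ is dense in $V_\varepsilon$. For $\varepsilon\ge0$ we have $\bigcap_{\varepsilon'>\varepsilon}V_{\varepsilon'}=V_\varepsilon$, because the domains are Lipschitz. Since $p$ maps $V_0$ onto $\mathbb R^2$, the spaces $V_\varepsilon\cap\ker p$ inherit both properties. So the projections onto them are strongly continuous in $\varepsilon$.

For small $(\tau,\varepsilon)$, the form is uniformly coercive on $V_\varepsilon\cap\ker p$. Otherwise there would be unit vectors $U_k$, with parameters tending to zero, such that $\limsup q(U_k,U_k)\le0$. A weak limit lies in $V_0\cap\ker p$ and has $q\le0$, so it is zero. Then the compact part of $q(U_k,U_k)$ tends to zero, which is a contradiction.

Hence (5) holds uniformly, and the Cauchy plane is $\{d=Mp\}$, where
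$$p\cdot M(\tau,\varepsilon)p=\min\{q(U,U):p(U)=p\}.$$
The forms are norm continuous in $\tau$ and the projections are strongly continuous in $\varepsilon$. So $M$ is continuous.

**Lemma 7.** Every sufficiently small $M^*\in\mathrm{Sym}_2$ with $M_{01}^*<0$ equals $M(\tau,\varepsilon)$ for some such $\tau$ and some $\varepsilon>0$.

*Proof.* At $\varepsilon=0$ the matrix $M$ is diagonal, and $M_{jj}=\tau_j+O(\tau_j^2)$ by (6). Fix a small box $|\tau_j|\le\tau_*$, $0\le\varepsilon\le\varepsilon_*$ such that $\pm M_{jj}>0$ on the faces $\tau_j=\pm\tau_*$.

We claim that if $\varepsilon>0$ and $M_{00}=M_{11}=0$, then $M_{01}<0$. Suppose instead that $M_{01}\ge0$, and let $U$ be the minimizer for $p=(1,-1)$. Both components of $p(|U|)$ are at least $1$, so (18) gives
$$2M_{01}\le q(|U|,|U|)\le q(U,U)=-2M_{01}.$$
Thus $M=0$. Then $q\ge0$ has a two-dimensional kernel, contrary to Step 1.

By compactness, there is therefore $C_1$ such that $M_{01}-C_1(|M_{00}|+|M_{11}|)<0$ on the face $\varepsilon=\varepsilon_*$. Put
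$$F_j=M_{jj}-M_{jj}^*\quad(j=0,1),\qquad F_2=M_{01}-M_{01}^*-C_1\frac{\varepsilon}{\varepsilon_*}\big(|F_0|+|F_1|\big).$$
For small $M^*$, each of these three functions has opposite signs on the corresponding pair of opposite faces of the box. By the Poincaré–Miranda theorem they have a common zero. There $M=M^*$, and $\varepsilon>0$ because $M^*_{01}\ne0$. ∎

### Step 3. Choosing the matrix

Put $x=(-\beta_0,\alpha_1)$ and $y=(\alpha_0,\beta_1)$. The boundary form (2) becomes $y\cdot\bar x'-x\cdot\bar y'$. Therefore
$$L_v=\{x\in Y,\ y-Bx\perp Y\}$$
for some subspace $Y\subset\mathbb C^2$ and some Hermitian operator $B$ on $Y$.

Extend $B$ by $h^{-1/2}I$ on $Y^\perp$. For small $h$, the off-diagonal entry of this matrix is zero or has an argument independent of $h$. Multiplying the function on the rod by a constant phase makes this entry nonpositive. The matrix is then real.

Subtract $h$ from both off-diagonal entries, and again call the result $B$. Then
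$$B\ge-C,\qquad\|B\|\le Ch^{-1/2},\qquad B_{01}<0,$$
and the graph of $B$ is within $O(h^{1/2})$ of $L_v$ in the Grassmannian.

With $x_1=h^{1/2}p_1$, define $M_h$ by
$$p\cdot M_hp=\min_{x_0\in\mathbb R}\big[x\cdot Bx+\Lambda x_0^2-2c_Rp_0x_0\big]=B_{11}x_1^2-\frac{(c_Rp_0-B_{01}x_1)^2}{B_{00}+\Lambda}.\tag{19}$$
Then $M_h=O(1/\Lambda)\to0$ and $(M_h)_{01}<0$. By Lemma 7, some junction realizes $M_h$.

The relation $d=M_hp$ is equivalent to
$$c_Rp_0=(Bx)_0+\Lambda x_0,\qquad d_0=-c_Rx_0,\qquad d_1=h^{1/2}(Bx)_1.$$
By (14), this plane is $T_hL_v^h$, where $L_v^h$ is given by
$$(\alpha_0,\beta_1)^T=B\,(-\beta_0,\ \alpha_1+hR\beta_1)^T.$$
Thus $L_v^h$ is the image of the graph of $B$ under a map $I+O(h)$. So it is within $O(h^{1/2})$ of $L_v$.

Apply (2) to $u=(H_L-i)^{-1}f$ and $u'=(H_{L^h}+i)^{-1}f'$. The boundary form is $O(h^{1/2})\|f\|\|f'\|$, so the resolvents of $H_L$ and $H_{L^h}$ differ by $O(h^{1/2})$. Proposition 6, applied to $L^h$, now gives (3).

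### Step 4. The lower bound and the eigenvalues

Let $\kappa>0$, and let $U\in H_0^1(\Pi)$ be real. Minimizing over each mode in the ends gives
$$\int_\Pi\big(|\nabla U|^2-\pi^2U^2+h^2\kappa^2U^2\big)\ge p\cdot M_hp+m_0p_0^2+h\kappa p_1^2,\qquad m_0=\frac{h\kappa K_1(h\kappa R)}{K_0(h\kappa R)}.$$
Take the minimizing $x_0$ in (19), and use $m_0p_0^2-2c_Rp_0x_0\ge-c_R^2x_0^2/m_0$. The right side is then at least
$$x\cdot Bx+(\Lambda-c_R^2/m_0)\,x_0^2+\kappa x_1^2.$$
The expansions of $K_0$ and $K_1$ at zero give
$$\Lambda-c_R^2/m_0\to\tfrac1{2\pi}\big(\ln(\kappa/2)+\gamma\big)\qquad(h\to0),$$
where $\gamma$ is Euler's constant. Since $B\ge-C$, the last quadratic form is nonnegative for a large fixed $\kappa$ and all small $h$.

So the form of $H_h$ is at least $-\kappa^2\|u\|^2$ on functions supported near a vertex. It is nonnegative on functions supported away from the vertices. The IMS localization formula, with a fixed longitudinal partition of unity, gives $H_h\ge-C$.

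The operator $H_L$ is also bounded below, since $H_{\min}\ge0$ has finite deficiency indices. Fix a real $z$ at least $2$ below both lower bounds. By resolvent convergence, $z$ is at distance at least $1$ from the spectrum of $H_{L^h}$ for small $h$. Hence the argument of Step 3 gives (3) with $z$ in place of $i$.

If $X$ is bounded, both resolvents at $z$ are compact and positive. With $\mathcal R=(H_L-z)^{-1}$, the nonzero eigenvalues of $J\mathcal RJ^*$ are those of $1_h\mathcal R1_h=\mathcal R+O(h^{1/2})$. The min–max principle gives the eigenvalue asymptotics. ∎

## 7. Remarks

**Neumann walls cannot couple a plate to a rod in the limit.** Consider the energy $\int\gamma_h|\nabla u|^2$ in $L^2(\Omega_h,\varrho_h\,dx)$, as in [1, 2]. Allow arbitrary positive coefficients, equal to $1$ on the plate outside the junctions. Bounded data give resolvent solutions of bounded energy, so any limit has finite Dirichlet integral on the plate.

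If the limit is $H_L$, this forces $\beta_{\rm plate}=0$ on all of $L_v$. The vector with $\alpha_{\rm plate}=1$ and all other entries zero is then skew-orthogonal to $L_v$, so it lies in $L_v$. Hence the plate decouples, whatever the contrast.

With Dirichlet walls, the shifted energy of the junction can be negative. In (19) it cancels the logarithmic divergence, as in the classical approximation of planar point interactions by scaled potentials [16].

**The lower bound of Theorem 2 cannot hold for all couplings on all skeletons.** If $H_h\ge-C$, the resolvents at large negative $z$ preserve positivity, and so does their limit. Consider three rods with $\beta=B\alpha$, where all off-diagonal entries of $B$ are positive. By the Beurling–Deny criterion, this coupling does not preserve positivity for any choice of signs on the rods. So in every approximation of it, the bottom of the spectrum of $H_h$ tends to $-\infty$.

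**Scope.** The junctions must be finely tuned, and their parameters come from fixed-point theorems rather than formulas. We do not treat the magnetic and spin-orbit terms considered in [5].
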